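\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\D}{\slashed{D}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

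\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title[A Weyl law for super sinh-Gordon equations]{A Weyl law for super sinh-Gordon equations\\ on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact growth of the min-max levels of the super sinh-Gordon system. On every closed spin surface and for every coupling $\rho>0$, the symmetries of the system define critical levels $c_{j,k}$. We prove that $c_{j,k}\sim 8\pi j\log(\mu_k/\rho)$ as $j\to\infty$, where $\mu_k$ is the $k$-th Dirac eigenvalue above $\rho$. The constant comes from the integrability of the classical sinh-Gordon equation, which turns Morse theory into a differential equation for the levels. As a consequence, the number of solutions grows at least linearly with the action, at an explicit rate.
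\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: super sinh-Gordon equations, Weyl law, min-max methods, Morse index, multiplicity results.

\medskip

\emph{2020 MSC}: 58E05, 58J05, 35P30, 37K10, 81Q60.}

\section{Introduction}

Two-dimensional supersymmetric field theories couple a scalar field to a spinor through a superpotential. An exponential superpotential leads to the super Liouville equations \cite{JWZ,JMW1}, and a hyperbolic cosine leads to the super sinh-Gordon model \cite{AKRZ}. Let $(M,g)$ be a closed connected oriented surface with a fixed spin structure, spinor bundle $\Sigma M$ and Dirac operator $\D$. For a coupling constant $\rho>0$, the action of the second model is
\[
 J_\rho(u,\psi)=\int_M\Big(|\nabla u|^2+4\rho^2\sinh^2u+8\langle\D\psi,\psi\rangle-8\rho\cosh u\,|\psi|^2\Big),
\]
defined on $H^1(M)\times H^{1/2}(\Sigma M)$. Its critical points are the solutions of
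\begin{equation}\label{SShG}\tag{SShG}
 \begin{cases}
  \Delta u=2\rho^2\sinh(2u)-4\rho\sinh u\,|\psi|^2,\\
  \D\psi=\rho\cosh u\,\psi .
 \end{cases}
\end{equation}
The system is invariant under $G=\Z_2\times\sph^3$, where $\Z_2$ changes the sign of $u$ and the unit quaternions act on $\psi$. Solutions in different $G$-orbits are called \emph{geometrically distinct}.

The variational study of \eqref{SShG} was started by Jevnikar, Malchiodi and Wu \cite{JMW2}. When $\rho$ is not an eigenvalue of $\D$, they obtained a first nonzero solution by linking and a second one from a one-parameter sweepout of $M$. They asked whether higher sweepouts, as in the Allen--Cahn theory \cite{GG1}, give infinitely many solutions, and whether the $\sph^3$-symmetry gives further ones.

In this paper we construct the min-max levels attached to both symmetries and compute their asymptotics. Let
\[
 \rho<\mu_1\le\mu_2\le\cdots
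\]
be the eigenvalues of $\D$ larger than $\rho$, repeated according to their quaternionic multiplicity. For $j,k\ge1$, the level $c_{j,k}$ is the least action needed by a family which sweeps out $\R P^{j-1}$ in the scalar variable and $\mathbb{H}P^{k-1}$ in the spinor variable. The precise definition is \eqref{eq:levels}.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a closed spin surface and let $\rho>0$. For all $j,k\ge1$ there is a smooth solution of \eqref{SShG} with $u\not\equiv0$, $\psi\not\equiv0$ and $J_\rho(u,\psi)=c_{j,k}$. Moreover, for every $k\ge1$,
\[
 \lim_{j\to\infty}\frac{c_{j,k}}{j}=8\pi\log\frac{\mu_k}{\rho}.
\]
\end{thm}

There is no assumption on the genus, on harmonic spinors, or on the position of $\rho$ in the spectrum. The limit depends on the surface only through $\mu_k$. Thus the min-max levels determine the Dirac spectrum above $\rho$, with multiplicities.

Let us compare this with other nonlinear Weyl laws. Following Gromov \cite{Gr}, such laws were proved for the volume spectrum \cite{LMN}, the phase transition spectrum \cite{GG2} and the $p$-Laplacian \cite{Ma}. Those proofs give a universal constant but not its value. For the volume spectrum of surfaces the value was found by Chodosh and Mantoulidis \cite{CM}, who used the integrable sine-Gordon equation in its sharp interface limit. Here integrability is used at finite amplitude, and it yields a whole function of the amplitude. The model case is the following statement on the torus $\T=\R^2/\Z^2$, in which $\gamma$ denotes the $\Z_2$-cohomological index.

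\begin{thm}\label{thm:torus}
For $m>1$, let $\omega_j(m)$ be the infimum of the numbers $\Lambda$ such that
\[
 \gamma\Big(\Big\{v\in H^1(\T)\;\Big|\;\int_\T\cosh v\ge m,\ \int_\T|\nabla v|^2\le\Lambda\Big\}\Big)\ge j .
\]
Then $\omega_j(m)=8\pi j\log m+O(j^{3/4})$ as $j\to\infty$.
\end{thm}

This is an asymptotically sharp Moser--Trudinger inequality along sweepouts. For $m$ close to $1$ it agrees with Weyl's law for the Laplacian.

The reason for the logarithm is as follows. The level $\omega_j(m)$ is attained by a solution of $\Delta v+T\sinh v=0$ with Morse index about $j$, and $\omega_j'(m)=2T$. On the other hand, every solution in this range of energies has Morse index about $\frac T{4\pi}\int_\T\cosh v$. Therefore $\omega_j'(m)\approx8\pi j/m$. The same argument applies to finitely many tori, coupled through any increasing homogeneous function of the integrals $\int_\T\cosh v_i$. Functions close to the maximum and to the minimum then give the two inequalities in Theorem~\ref{thm:main}.

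Several ingredients come from earlier work. Our Nehari-type manifold is a variant of those in \cite{JMW2,SW}, and the differentiation of a min-max level in a parameter goes back to Struwe \cite{St}. The Morse index estimate, which we prove in the form needed here, uses the Lax pair and the formal Killing fields of \cite{Hi,PS}. It also uses a Laplace transformation, as in \cite{NV}, and the kernel computation behind Quillen's curvature formula \cite{Qu}. For related index estimates see \cite{Ro} on constant mean curvature tori and \cite{Ka,Un} on harmonic spheres.

Finally, Theorem~\ref{thm:main} gives a quantitative answer to the first question of \cite{JMW2}.

\begin{thm}\label{thm:mult}
Let $\mathcal N(\Lambda)\le\infty$ be the number of geometrically distinct solutions of \eqref{SShG} with $u\not\equiv0$ and $J_\rho\le\Lambda$. Then
\[
 \liminf_{\Lambda\to\infty}\frac{\mathcal N(\Lambda)}{\Lambda}\ge\frac1{8\pi\log(\mu_1/\rho)} .
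\]
If $g$ is not flat, the same bound holds for the number of solutions with $u$ non-constant.
\end{thm}

When the solutions are non-degenerate, the $\sph^3$-symmetry improves this to $\mathcal N(\Lambda)/\Lambda\to\infty$; see Proposition~\ref{prop:morse}.

\medskip

Section~\ref{sec:prelim} collects the background material, and Section~\ref{sec:setting} defines the levels $c_{j,k}$ and shows that they are critical. The Morse index estimate occupies Section~\ref{sec:index}. We treat flat tori in Section~\ref{sec:tori} and general surfaces in Section~\ref{sec:weyl}. Multiplicity is discussed in Section~\ref{sec:mult}.

\section{Preliminaries}\label{sec:prelim}

The bundle $\Sigma M$ has a quaternionic structure which commutes with $\D$, so $\sph^3$ acts on spinors, preserving their pointwise length. We split
\[
 H^{1/2}(\Sigma M)=H^+\oplus H^-,
\]
where $H^+$ and $H^-$ are the closed spans of the eigenspinors with eigenvalues $>\rho$ and $\le\rho$. Let $V_k\subset H^+$ be the quaternionic span of orthonormal eigenspinors for $\mu_1,\dots,\mu_k$, chosen so that $V_0=\{0\}\subset V_1\subset\cdots$. The zero set of a nonzero eigenspinor has measure zero \cite{Ba}.

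The space $H^{1/2}$ embeds into $L^4$, and compactly into $L^p$ for $p<4$. By the Moser--Trudinger inequality, $u_n\rightharpoonup u$ in $H^1$ implies $e^{\pm u_n}\to e^{\pm u}$ in every $L^p$ with $p<\infty$. Consequently multiplication by $\cosh u_n$ is a compact operator $H^{1/2}\to H^{-1/2}$, and it converges in norm to multiplication by $\cosh u$. Weak solutions of \eqref{SShG} are smooth, see \cite{JMW2}.

We use Alexander--Spanier cohomology with $\Z_2$ coefficients. Recall that $H^*(BG)=\Z_2[\alpha,\beta]$, where $\alpha$ has degree $1$ and comes from $\Z_2$, while $\beta$ has degree $4$ and comes from $\sph^3$. If $G$ acts freely on a metrizable space $Z$, we say that a class \emph{vanishes on $Z$} when its pullback to $Z/G$ is zero. These pullbacks are natural under equivariant maps. We will use the following product rule \cite{FR}, which holds for arbitrary invariant subsets by tautness \cite{Sp}:
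\begin{equation}\label{eq:cup}
 \text{if $a$ vanishes on $Z_1$ and $b$ vanishes on $Z_2$, then $ab$ vanishes on $Z_1\cup Z_2$.}
\end{equation}
For a free $\Z_2$-space $Z$, let $\gamma(Z)$ be the supremum of those $j$ for which $\alpha^{j-1}$ does not vanish on $Z$. This index is subadditive, it does not decrease under odd maps, and $\gamma(\sph^{d-1})=d$.

\section{A variational setting}\label{sec:setting}

Write $J_\rho(u,\psi)=E(u)+8Q_u(\psi)$, where
\[
 E(u)=\int_M\big(|\nabla u|^2+4\rho^2\sinh^2u\big),\qquad Q_u(\psi)=\int_M\big(\langle\D\psi,\psi\rangle-\rho\cosh u\,|\psi|^2\big).
\]
We denote the associated bilinear form by $Q_u(\cdot,\cdot)$. Note that $E(u)\ge c\|u\|_{H^1}^2$.

On $H^+$ the form $Q_0$ is the square of an equivalent norm, and we let $S^+$ be its unit sphere. On $H^-$ the form $-Q_0$ is non-negative and Fredholm, with kernel $\ker(\D-\rho)$. If $u\not\equiv0$, then $\int_M(\cosh u-1)|\eta|^2>0$ for every nonzero $\eta$ in this kernel, so $-Q_u$ is coercive on $H^-$. Hence, for $u\not\equiv0$ and $\phi\in H^+$, the maximum
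\[
 q(u,\phi)=\max_{\eta\in H^-}Q_u(\phi+\eta)
\]
is attained at a unique spinor $\psi=\psi(u,\phi)=\phi+\eta$. This spinor depends smoothly on $(u,\phi)$ and is characterized by $Q_u(\psi,\cdot)=0$ on $H^-$. We have
\[
 d_uq[v]=-\rho\int_Mv\sinh u\,|\psi|^2,\qquad d_\phi q[\xi]=2Q_u(\psi,\xi),\qquad Q_u(\psi,\phi)=q(u,\phi).
\]
We will work on the set
\[
 N_\rho=\{(u,\phi)\in H^1(M)\times S^+\mid u\not\equiv0,\ q(u,\phi)=0\},
\]
on which $G$ acts freely, and we put $N_\rho^\Lambda=N_\rho\cap\{E\le\Lambda\}$.

\begin{lemma}\label{lem:weak}
Let $(u_n,\phi_n)\in N_\rho^\Lambda$. Along a subsequence, $u_n\rightharpoonup u$ and $\psi(u_n,\phi_n)\rightharpoonup\psi$, with $u\psi\not\equiv0$.
\end{lemma}

\begin{proof}
We may assume $u_n\rightharpoonup u$ and $\phi_n\rightharpoonup\phi$. Since $0\ge Q_{u_n}(\phi_n)\ge1-C\|\cosh u_n-1\|_{L^2}$, we have $u\not\equiv0$. The component $\eta_n\in H^-$ of $\psi(u_n,\phi_n)$ solves
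\[
 Q_{u_n}(\eta_n,\cdot)=\rho\int_M\cosh u_n\langle\phi_n,\cdot\rangle\quad\text{on }H^- .
\]
Hence it converges strongly to some $\eta$, and $\psi=\phi+\eta$ satisfies $Q_u(\psi,\eta)=0$. Passing to the limit in $q(u_n,\phi_n)=0$ gives
\[
 0=1+Q_0(\eta)-\rho\int_M(\cosh u-1)|\psi|^2 .
\]
If $u\psi\equiv0$, then $Q_0(\eta)=Q_u(\psi,\eta)=0$ and the integral vanishes, which is a contradiction.
\end{proof}

Applying the lemma to constant sequences, we get $d_uq[u]<0$ on $N_\rho$. Thus $N_\rho$ is a closed smooth hypersurface of $H^1(M)\times S^+$. It also follows that
\begin{equation}\label{eq:retract}
 \{(u,\phi)\in H^1(M)\times S^+\mid u\not\equiv0,\ q(u,\phi)\le0,\ E(u)\le\Lambda\}\quad\text{retracts equivariantly onto }N_\rho^\Lambda .
\end{equation}
Indeed, $t\mapsto q(tu,\phi)$ is positive for small $t>0$ and has negative derivative at each of its zeros. So it has a unique zero $t\in(0,1]$, which depends continuously on $(u,\phi)$, and $E(tu)\le E(u)$.

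\begin{prop}\label{prop:PS}
The functional $E|_{N_\rho}$ satisfies the Palais--Smale condition. If $(u,\phi)$ is a critical point, then for some $t>0$ the pair $(u,\sqrt t\,\psi(u,\phi))$ solves \eqref{SShG} and has action $E(u)$.
\end{prop}

\begin{proof}
Let $(u_n,\phi_n)$ be a Palais--Smale sequence and $\psi_n=\psi(u_n,\phi_n)$. There are $t_n\in\R$ such that
\begin{equation}\label{eq:PSu}
 -\Delta u_n+2\rho^2\sinh(2u_n)-4t_n\rho\sinh u_n\,|\psi_n|^2\to0\quad\text{in }H^{-1},
\end{equation}
and such that $t_nQ_{u_n}(\psi_n,\cdot)\to0$ on the tangent space of $S^+$ at $\phi_n$. The form $Q_{u_n}(\psi_n,\cdot)$ vanishes on $H^-$ and on $\phi_n$. Hence
\begin{equation}\label{eq:PSpsi}
 t_n(\D\psi_n-\rho\cosh u_n\,\psi_n)\to0\quad\text{in }H^{-1/2}.
\end{equation}
Pass to the subsequence given by Lemma~\ref{lem:weak} and test \eqref{eq:PSu} against $u_n$. The integral $\int_Mu_n\sinh u_n|\psi_n|^2$ has a positive limit, and the other terms are bounded above and away from zero. So we may assume $t_n\to t\in(0,\infty)$. By the compactness recalled in Section~\ref{sec:prelim}, $\Delta u_n$ converges in $H^{-1}$ and $\D\psi_n$ converges in $H^{-1/2}$. Therefore $(u_n,\psi_n)$ converges strongly.

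At a critical point, \eqref{eq:PSu} and \eqref{eq:PSpsi} are the equations \eqref{SShG} for $(u,\sqrt t\,\psi)$. The action is $E(u)$ because $Q_u(\psi)=0$.
\end{proof}

Distinct critical orbits give geometrically distinct solutions, since $\phi$ is the normalized $H^+$-component of the spinor. We now define
\begin{equation}\label{eq:levels}
 c_{j,k}=\inf\{\Lambda\mid\alpha^{j-1}\beta^{k-1}\text{ does not vanish on }N_\rho^\Lambda\}.
\end{equation}
These numbers are non-decreasing in $j$ and in $k$.

\begin{cor}\label{cor:critical}
If $c_{j,k}$ is finite, it is a critical value of $E|_{N_\rho}$. If moreover $c_{j,k}=c_{j+1,k}$, there are infinitely many critical orbits at this level.
\end{cor}

\begin{proof}
Let $c=c_{j,k}$. If $c$ is regular, the equivariant deformation lemma maps $N_\rho^{c+\eps}$ into $N_\rho^{c-\eps}$ for small $\eps$, contradicting \eqref{eq:levels}. If there are finitely many critical orbits at level $c$, then $\alpha$ vanishes on an invariant neighborhood $U$ of them, and $N_\rho^{c+\eps}\setminus U$ is mapped into $N_\rho^{c-\eps}$. By \eqref{eq:cup}, $\alpha^j\beta^{k-1}$ vanishes on $N_\rho^{c+\eps}$. Hence $c_{j+1,k}>c$.
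\end{proof}

\section{The Morse index of doubly periodic solutions}\label{sec:index}

In this section $C$ and $c$ denote absolute positive constants.

\begin{prop}\label{prop:index}
Let $T\ge0$ and let $v$ solve $\Delta v+T\sinh v=0$ on $\T$. Put
\[
 \cL=-\Delta-T\cosh v,\qquad \ell^2=1+\int_\T\big(|\nabla v|^2+T\cosh v\big).
\]
Then the Morse index and the nullity of $\cL$ satisfy
\[
 \Big|\ind\cL-\frac T{4\pi}\int_\T\cosh v\Big|+\nul\cL\le C\ell^{3/2}.
\]
\end{prop}

The case $T=0$ is trivial, so we write $T=16\kappa^2$ with $0<\kappa\le\ell$.

\subsection{The Lax pair}
Let $z=x+iy$, $\p=\p_x-i\p_y$ and $\db=\p_x+i\p_y$, so that $\p\db=\Delta$. Set
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 X=\db+\tfrac14(\db v)\sigma_3,\quad B=2\kappa\begin{pmatrix}0&e^{v/2}\\e^{-v/2}&0\end{pmatrix}.
\]
A direct computation gives
\begin{equation}\label{eq:lax}
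 [X,B^*]=0,\qquad[X,X^*]+[B,B^*]=\tfrac12(\Delta v+T\sinh v)\sigma_3=0 .
\end{equation}
Hence, for every $\lambda\in\C^*$, the system
\begin{equation}\label{eq:F}
 (X+\lambda B)F=0,\qquad(X^*+\lambda^{-1}B^*)F=0
\end{equation}
defines a flat $SL_2(\C)$-connection, which is unitary when $|\lambda|=1$. In terms of $H=e^{-v\sigma_3/4}F$ and $\zeta=\kappa\lambda$ it reads
\begin{equation}\label{eq:H}
 \p_xH=\Big(-\zeta\sigma_1-\tfrac14(\db v)\sigma_3+\frac{\kappa^2}\zeta W\Big)H,\qquad
 \p_yH=i\Big(\zeta\sigma_1+\tfrac14(\db v)\sigma_3+\frac{\kappa^2}\zeta W\Big)H,
\end{equation}
where $W=\left(\begin{smallmatrix}0&e^{-v}\\e^v&0\end{smallmatrix}\right)$.

Let $A_1(z,\zeta)$ and $A_2(z,\zeta)$ be the holonomies of \eqref{eq:H} along the horizontal and the vertical loop based at $z$. They commute and are parallel in $z$. Their traces $\tau_1,\tau_2$ are holomorphic functions of $\zeta\in\C^*$, which are even, as one sees by conjugating with $\sigma_3$. Since $v$ is real,
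\begin{equation}\label{eq:reflect}
 A_l(z,\kappa^2/\bar\zeta)=e^{-v\sigma_3/2}\big(A_l(z,\zeta)^*\big)^{-1}e^{v\sigma_3/2},\qquad\tau_l(\kappa^2/\bar\zeta)=\overline{\tau_l(\zeta)} .
\end{equation}

\begin{lemma}\label{lem:zeros}
For $a\in[-2,2]$, the function $\tau_1-a$ has at most $C\ell^{3/2}$ zeros, counted with multiplicity, in $\{|\zeta|=\kappa\}\cup\{|\re\zeta|\ge|\zeta|/2\}$. The same holds for $\tau_2-a$, with $\im\zeta$ in place of $\re\zeta$.
\end{lemma}

\begin{proof}
We treat $\tau_1$; for $\tau_2$ one replaces $\zeta$ by $-i\zeta$. By the symmetries above it suffices to count the zeros with $|\zeta|\ge\kappa$ and $\re\zeta\ge0$.

\emph{Step 1: growth.} Choose a horizontal circle on which $\int(|\nabla v|^2+T\cosh v)\,dx\le\ell^2$. On it \eqref{eq:H} has the form $H'=(-\zeta\sigma_1+P+R)H$, where $P$ anticommutes with $\sigma_1$, $\|P\|_{L^2}\le\ell$ and $\|R\|_{L^1}\le\ell^2/|\zeta|$. Gronwall's inequality gives
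\begin{equation}\label{eq:growth}
 |\tau_1(\zeta)-a|\le e^{|\re\zeta|+4\ell}\qquad\text{for }|\zeta|\ge\ell .
\end{equation}
Let $\Pi=\frac12(1-\sigma_1)$. We claim that, on this circle and for a large absolute constant $C_0$,
\begin{equation}\label{eq:asympt}
 |e^{-\zeta}A_1-\Pi|\le C\ell/\sqrt{\re\zeta}\qquad\text{for }\re\zeta\ge\zeta_*:=C_0\ell^2 .
\end{equation}
Put $s=\re\zeta$ and $\eps=\ell/\sqrt s$, so that $\|R\|_{L^1}\le\eps^2$. For a vector solution $H$ with $|H(0)|=1$, let $w=e^{-\zeta x}H$, $w_1=\Pi w$ and $w_2=(1-\Pi)w$. Then
\[
 w_1'=Pw_2+\Pi Rw,\qquad w_2'=-2\zeta w_2+Pw_1+(1-\Pi)Rw .
\]
Duhamel's formula and Young's inequality on $[0,1]$ give
\[
 \|w_2-e^{-2\zeta x}w_2(0)\|_\infty\le C\eps\|w\|_\infty,\qquad\|w_2\|_{L^2}\le Cs^{-1/2}\|w\|_\infty .
\]
Therefore also $\|w_1-w_1(0)\|_\infty\le C\eps\|w\|_\infty$. For small $\eps$ it follows that $\|w\|_\infty\le2$, and \eqref{eq:asympt} is proved.

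Let $h=e^{-\zeta}(\tau_1-a)$ and $r=4\ell^{3/2}$. Enlarging $C_0$, we have $\zeta_*\ge2r$ and $|h|\ge\frac12$ for $\re\zeta\ge\zeta_*$.

\emph{Step 2: zeros of moderate size.} Let $\zeta_1,\dots,\zeta_n$ be all the zeros with $\kappa\le|\zeta|\le r$, and set
\[
 \pi_l(\zeta)=(\zeta-\zeta_l)\Big(1-\frac{\kappa^2}{\bar\zeta_l\zeta}\Big).
\]
By \eqref{eq:reflect}, the function $(\tau_1-a)^2/\prod_l\pi_l$ is holomorphic on $\C^*$, and its modulus is invariant under $\zeta\mapsto\kappa^2/\bar\zeta$. We have $|\pi_l|\le4r$ on $|\zeta|=r$ and $|\pi_l|\ge8r$ on $|\zeta|=10r$. The maximum principle on $\{\kappa^2/(10r)\le|\zeta|\le10r\}$ and \eqref{eq:growth} then give
\[
 |\tau_1-a|\le2^{-n/2}e^{11r}\qquad\text{on }|\zeta|=r .
\]
Suppose that $b=n/3-11r$ is positive. The subharmonic function $\log|h|-4\ell+b\re(r/\zeta)$ is bounded above on $\{\re\zeta>0,\ |\zeta|>r\}$ and non-positive on the boundary. Hence it is non-positive at $\zeta_*$, which gives $b\le(4\ell+1)\zeta_*/r$. In either case $n\le C\ell^{3/2}$.

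\emph{Step 3: large zeros.} A zero $\zeta_0$ with $|\zeta_0|>r$ and $\re\zeta_0\ge|\zeta_0|/2$ satisfies $\re\zeta_0-\ell\ge r/4$ and $|\zeta_0|\le2\zeta_*$. Its Blaschke factor $b_0$ for the half-plane $\re\zeta>\ell$ therefore satisfies
\[
 1-|b_0(\zeta_*)|^2=\frac{4(\zeta_*-\ell)(\re\zeta_0-\ell)}{|\zeta_*+\bar\zeta_0-2\ell|^2}\ge\frac{cr}{\zeta_*}.
\]
Since $|h|\le e^{4\ell}$ on that half-plane and $|h(\zeta_*)|\ge\frac12$, there are at most $C\ell\zeta_*/r\le C\ell^{3/2}$ such zeros.
\end{proof}

\subsection{The nullity}

\begin{lemma}\label{lem:null}
We have $\nul\cL\le C\ell^{3/2}$.
\end{lemma}

\begin{proof}
Let $A_l^0$ be the traceless part of $A_l$ and $\delta_l=\tau_l^2-4$, so that $(A_l^0)^2=\delta_l/4$. Commuting traceless $2\times2$ matrices are proportional. Hence
\[
 \cR(z,\zeta):=4\,\frac{A_1^0\otimes A_1^0}{\delta_1}=4\,\frac{A_2^0\otimes A_2^0}{\delta_2}.
\]
Let $\varphi\in\ker\cL$ be real. Replace $v$ by $v+\eps\varphi$ in \eqref{eq:H}, and denote by a dot the derivative at $\eps=0$. By \eqref{eq:lax} the new connection has curvature $O(\eps^2)$. So, up to errors $O(\eps^2)$, its holonomies commute and are parallel. In particular both expressions for $\cR$ give the same $\dot\cR$, which depends linearly on $\varphi$.

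\emph{Step 1: $\dot\cR$ is rational in $\zeta$.} Both $\delta_1^2\dot\cR$ and $\delta_2^2\dot\cR$ are holomorphic on $\C^*$. Every $\zeta$ lies in one of the sectors of Lemma~\ref{lem:zeros}. Hence the poles of $\dot\cR(z,\cdot)$ in $\C^*$ are bounded by a divisor of degree at most $C\ell^{3/2}$, which does not depend on $\varphi$.

The proof of \eqref{eq:asympt} applies to $v+\eps\varphi$ for complex $|\eps|\le1$ and on every circle, if $\ell$ is replaced by a large constant. Use $A_1$ in the horizontal sectors and $A_2$ in the vertical ones. Together with Cauchy's estimate in $\eps$, this shows that $\cR\to\sigma_1\otimes\sigma_1$ and $\dot\cR\to0$ as $\zeta\to\infty$, uniformly in $z$. By \eqref{eq:reflect}, $\dot\cR$ is also bounded near $\zeta=0$. Thus, for fixed $z_0$, the function $\dot\cR(z_0,\cdot)$ lies in a fixed space of rational functions of dimension at most $C\ell^{3/2}$.

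\emph{Step 2: injectivity.} It remains to show that $\varphi(z_0)=0$ and $\dot\cR(z_0,\cdot)\equiv0$ imply $\varphi\equiv0$. For large $|\zeta|$ we can write $\cR=\Xi\otimes\Xi$ and $\dot\cR=\dot\Xi\otimes\Xi+\Xi\otimes\dot\Xi$, with convergent series
\[
 \Xi=\sigma_1+\sum_{k\ge1}\Xi_k(z)\zeta^{-k},\qquad\dot\Xi=\sum_{k\ge1}\dot\Xi_k(z)\zeta^{-k}.
\]
Since $\Xi=\pm2A_l^0/\sqrt{\delta_l}$, the identities
\[
 \Xi^2=1,\qquad\db\Xi=-[2\zeta\sigma_1+\tfrac12(\db v)\sigma_3,\Xi]
\]
hold to first order in $\eps$. Differentiating them and comparing coefficients, with $\Xi_0=\sigma_1$ and $\dot\Xi_0=0$, we get
\begin{align*}
 2[\sigma_1,\dot\Xi_{k+1}]&=-\db\dot\Xi_k-\tfrac12(\db v)[\sigma_3,\dot\Xi_k]-\tfrac12(\db\varphi)[\sigma_3,\Xi_k],\\
 \sigma_1\dot\Xi_{k+1}+\dot\Xi_{k+1}\sigma_1&=-\sum_{l=1}^k\big(\Xi_l\dot\Xi_{k+1-l}+\dot\Xi_{k+1-l}\Xi_l\big).
\end{align*}
By induction, $\dot\Xi_k$ equals $\frac14(-\frac14\sigma_1)^{k-1}\sigma_3\,\db^k\varphi$ plus a linear combination of $\db\varphi,\dots,\db^{k-1}\varphi$ with smooth matrix coefficients. If $\dot\cR(z_0,\cdot)\equiv0$, then all $\dot\Xi_k(z_0)$ vanish, and so $\db^k\varphi(z_0)=0$ for every $k\ge1$.

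Now $\varphi$ is real-analytic. If $\varphi(z_0)=0$ and $\varphi\not\equiv0$, its first nonzero Taylor term at $z_0$ is a real harmonic polynomial of some degree $k\ge1$. Then $\db^k\varphi(z_0)\ne0$, a contradiction.
\end{proof}

\subsection{The index}
We identify $\R^2$ with $\C$ and write $\langle\cdot,\cdot\rangle$ for its real inner product. For $\theta\in\R^2\setminus2\pi\Z^2$, consider the operators
\[
 \bX=\db+\tfrac14(\db v)\ad\sigma_3+i\theta,\qquad\bB=\ad B,
\]
acting on $\mathfrak{sl}_2(\C)$-valued functions on $\T$, with the Hilbert--Schmidt inner product. They satisfy the commutation relations \eqref{eq:lax}. The operator $\bX$ is conjugate to $\db+i\theta$, so it is invertible, and $K=-\bX^{-1}\bB$ is compact.

\begin{proof}[Proof of Proposition~\ref{prop:index}]
\emph{Step 1: diagonalization on the unit circle.} Let $\lambda=e^{it}$ with $t\in[0,2\pi]$. The holonomies of \eqref{eq:F} are commuting real-analytic families in $SU(2)$. By Rellich's theorem they have a common orthonormal eigenbasis depending analytically on $t$. Hence \eqref{eq:F} has a unitary fundamental solution $F=G\,e^{i\langle p(t),z\rangle\sigma_3}$, where $G$ is periodic in $z$ and $\tau_1=2\cos p_1(t)$. Put
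\[
 \bG=\operatorname{Ad}G,\qquad\bF=e^{-i\langle\theta,z\rangle}\operatorname{Ad}F,\qquad k_\nu(t)=\theta-2\nu p(t)\quad(\nu=1,0,-1).
\]
In an orthonormal eigenbasis of $\ad\sigma_3$ we have $\bF=\bG\diag(e^{-i\langle k_\nu,z\rangle})$ and
\begin{equation}\label{eq:diag}
 \bG^{-1}(\bX+\lambda\bB)\bG=\db+i\diag(k_\nu).
\end{equation}
Differentiate in $t$ and integrate the diagonal entries over $\T$. The terms containing $\p_t\bG$ are $\db$-derivatives and drop out, so
\begin{equation}\label{eq:speed}
 k_\nu'(t)=\lambda\int_\T(\bG^{-1}\bB\bG)_{\nu\nu},\qquad|k_\nu'(t)|\le C\ell .
\end{equation}
From now on we fix a small $\theta$ such that no curve $k_\nu$ meets $2\pi\Z^2$. This excludes only a null set of $\theta$. By \eqref{eq:diag}, $\bX+\lambda\bB=\bX(1-\lambda K)$ is invertible for $|\lambda|=1$. Let $n$ be the number of eigenvalues of $K$ outside the unit disc, counted with algebraic multiplicity.

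\emph{Step 2: $n$ measures the index.} By \eqref{eq:lax}, for $f\in H^1$,
\[
 \mathfrak q(f):=\|\bX f\|^2-\|\bB^*f\|^2=\|\bX^*f\|^2-\|\bB f\|^2 .
\]
If $f=Kg$, then $\bX f=-\bB g$, and $\langle\bX^*g,\bB^*f\rangle_{L^2}=\langle\bB g,\bX f\rangle_{L^2}=-\|\bB g\|^2$. Therefore
\[
 \mathfrak q(g)-\mathfrak q(Kg)=\|\bX^*g+\bB^*Kg\|^2\ge0 .
\]
Decompose $H^1=S_{\rm out}\oplus S_{\rm in}$ according to the spectrum of $K$ outside and inside the unit circle. We have $K^l\to0$ on $S_{\rm in}$ and $K^{-l}\to0$ on $S_{\rm out}$ as $l\to\infty$. So $\mathfrak q\ge0$ on $S_{\rm in}$ and $\mathfrak q\le0$ on $S_{\rm out}$.

The operator $K$ exchanges diagonal and off-diagonal matrices. Hence both subspaces split into diagonal and off-diagonal parts, and the diagonal part of $S_{\rm out}$ has dimension $n/2$. On diagonal functions,
\[
 \mathfrak q(\varphi\sigma_3)=2\int_\T\big(|(\nabla+i\theta)\varphi|^2-T\cosh v\,|\varphi|^2\big).
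\]
Thus $n/2$ lies between the index and the index plus nullity of this form. For $\theta$ small enough, continuity of the eigenvalues gives
\begin{equation}\label{eq:n}
 \ind\cL\le n/2\le\ind\cL+\nul\cL .
\end{equation}

\emph{Step 3: computation of $n$.} The number $n$ is the trace of the Riesz projection
\[
 \frac1{2\pi i}\oint_{|\lambda|=1}(\bX+\lambda\bB)^{-1}\bB\,d\lambda .
\]
This operator has finite rank and a smooth kernel. Its kernel on the diagonal is therefore the limit, as $\eps\to0$, of the mean of its kernel at $(z+h,z)$ over $|h|=\eps$.

For $k\notin2\pi\Z^2$, let $g_k$ be the convolution kernel of $(\db+ik)^{-1}$ on $\T$. The function $e^{i\langle k,h\rangle}g_k(h)$ is meromorphic in $h$, and
\[
 e^{i\langle k,h\rangle}g_k(h)=\frac1{2\pi h}+s(k)+O(h).
\]
The function $s$ is $2\pi\Z^2$-periodic. By its Fourier series, $g_k-\frac1{ik}$ is bounded in $H^{-1}$ for $k\in[-\pi,\pi]^2$. Averaging against a radial bump function gives $s(k)=\frac1{ik}+O(1)$ there.

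By \eqref{eq:diag}, the kernel of $(\bX+\lambda\bB)^{-1}$ at $(z+h,z)$ is
\[
 \bF(z+h)\diag\Big(\frac1{2\pi h}+s(k_\nu)+O(h)\Big)\bF(z)^{-1}.
\]
Its mean over $|h|=\eps$ tends to $\frac1{4\pi}(\p\bF)\bF^{-1}+\bG\diag(s(k_\nu))\bG^{-1}$. The second equation in \eqref{eq:F} gives
\[
 (\p\bF)\bF^{-1}=\tfrac14(\p v)\ad\sigma_3-i\bar\theta+\lambda^{-1}\bB^* .
\]
Now multiply by $\bB$ and take the trace. We have $\tr\bB=\tr((\ad\sigma_3)\bB)=0$ and $\tr(\bB^*\bB)=2T\cosh v$. Using \eqref{eq:speed}, we arrive at
\begin{equation}\label{eq:trace}
 n=\frac T{2\pi}\int_\T\cosh v+\frac1{2\pi}\sum_{\nu=\pm1}\re\int_0^{2\pi}s(k_\nu(t))\,k_\nu'(t)\,dt .
\end{equation}

\emph{Step 4: the remainder.} Near a point $k_0\in2\pi\Z^2$, the form $\re(s\,dk)$ equals $d\arg(k-k_0)$ plus a bounded form. Away from the lattice it is bounded. Hence, off the lines $\re k\in2\pi\Z$, it equals $d\Theta$ plus a bounded form, where $\Theta$ is a bounded function.

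The curves $k_{\pm1}$ have length at most $C\ell$ by \eqref{eq:speed}. They meet these lines only when $\tau_1=\pm2\cos(\theta_1/2)$. By Lemma~\ref{lem:zeros}, this happens for at most $C\ell^{3/2}$ values of $t$. So the last term in \eqref{eq:trace} is $O(\ell^{3/2})$. The proposition follows from \eqref{eq:n} and Lemma~\ref{lem:null}.
\end{proof}

\section{Min-max levels on flat tori}\label{sec:tori}

Fix $n\ge1$. We call a smooth function $\Gamma\colon(0,\infty)^n\to(0,\infty)$ \emph{admissible} if it is homogeneous of degree one and satisfies
\[
 \Gamma(1,\dots,1)=1,\qquad\p_i\Gamma>0,\qquad\Gamma(x)\ge c\max_ix_i\ \text{ for some }c>0 .
\]
For $v=(v_1,\dots,v_n)\in\cH:=H^1(\T)^n$, put
\[
 \cD(v)=\sum_i\int_\T|\nabla v_i|^2,\qquad\cM_i(v)=\int_\T\cosh v_i,\qquad\Phi=\Gamma(\cM_1,\dots,\cM_n).
\]
For $m>1$ let
\[
 \omega_j(m)=\inf\big\{\Lambda\mid\gamma(\{\Phi\ge m,\ \cD\le\Lambda\})\ge j\big\}.
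\]
Along each ray from the origin, $\Phi$ increases strictly from $1$ to $\infty$. So $\{\Phi=m\}$ is a radial graph over the unit sphere, and we may replace $\Phi\ge m$ by $\Phi=m$ in this definition. Theorem~\ref{thm:torus} is the case $n=1$ of the next result.

\begin{thm}\label{thm:model}
If $\Gamma$ is admissible and $m_1>1$, then $\omega_j(m_1)=8\pi j\log m_1+O(j^{3/4})$ as $j\to\infty$.
\end{thm}

\begin{proof}
Let $A=8\pi\log m_1+1$ and fix a large $j$. Let $\cH_N\subset\cH$ be the space of $n$-tuples of trigonometric polynomials of degree at most $N$, and let $\omega_j^N$ be the level defined in $\cH_N$. The intersection of $\{\Phi=m\}$ with a fixed $j$-dimensional subspace shrinks to the origin as $m\to1$. So we can choose $m_0\in(1,m_1)$ such that $8\pi j\log m_0\le1$ and $\omega_j^N(m_0)\le1$ for all large $N$.

\emph{Step 1: a Morse approximation.} On $\cH_N$ consider the even functionals $\cD_N=\cD+\langle Sv,v\rangle_\cH$, with $S$ symmetric. For $v\ne0$ the map $S\mapsto Sv$ is onto. By parametric transversality and Fubini's theorem, for almost every $S$ the restriction of $\cD_N$ to $\{\Phi=m\}$ is a Morse function for almost every $m$. Choose such an $S$, so small that $\|S\|\le1/N$ and $|\cD_N-\cD|\le1/N$ on $\cH_N\cap\{\Phi\le m_1\}$.

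Let $\omega(m)$ be the $j$-th level of $\cD_N$ on $\cH_N\cap\{\Phi=m\}$. Then $|\omega-\omega_j^N|\le1/N$. Through radial projection we are dealing with a smooth family of functions on a fixed projective space, so $\omega$ is Lipschitz on $[m_0,m_1]$.

Suppose that the function with parameter $m$ is Morse. The class $\alpha^{j-1}$ becomes nonzero exactly at the level $\omega(m)$, so this level contains a critical point of Morse index $j-1$. The same is true for nearby values of $m$, and the finitely many critical points move smoothly with $m$. Define the multiplier $T$ of a critical point by $d\cD_N=2T\,d\Phi$. Along its branch, the critical value has derivative $2T$. Therefore, for almost every $m$,
\begin{equation}\label{eq:derivative}
 \omega'(m)=2T\quad\text{for some critical point of Morse index $j-1$ at the level }\omega(m).
\end{equation}

\emph{Step 2: the multiplier.} We claim that there is $C_1=C_1(n,A)$ with the following property. For $N$ large, every critical point of Morse index $j-1$ with $m\in[m_0,m_1]$ and $\cD_N\le Aj$ satisfies
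\begin{equation}\label{eq:multiplier}
 |Tm-4\pi j|\le C_1j^{3/4}.
\end{equation}

Consider any sequence $v^N$ of such points, with $N\to\infty$. It is bounded in $\cH$, and the $\cM_i(v^N)$ are bounded, with $\max_i\cM_i(v^N)\ge m_0$. Since $t\sinh t\ge\cosh t-1$, the quantity $d\Phi(v^N)[v^N]$ is bounded away from zero. Testing the equation against $v^N$ shows that the multipliers are bounded. Along a subsequence they tend to some $T\ge0$. By the equation and compactness, $v^N$ then converges strongly to some $v$ with $\Phi(v)=m\in[m_0,m_1]$ and
\[
 \Delta v_i+T_i\sinh v_i=0,\qquad T_i=T\,\p_i\Gamma(\cM_1,\dots,\cM_n).
\]
Euler's identity for $\Gamma$ gives $\sum_iT_i\cM_i=Tm$.

The Hessian of $\frac12\cD-T\Phi$ at $v$ is the direct sum of the operators $\cL_i=-\Delta-T_i\cosh v_i$, plus a form of rank at most $n$. It is a compact perturbation of the inner product of $\cH$. The corresponding Hessians at $v^N$, extended by the inner product on $\cH_N^\perp$, converge to it in norm. Since the constraint has codimension one,
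\[
 \sum_i\ind\cL_i-n-1\le j-1\le\sum_i(\ind\cL_i+\nul\cL_i)+n .
\]
Proposition~\ref{prop:index} now yields $|j-Tm/4\pi|\le C(n)(Aj+Tm)^{3/4}$. This forces $Tm\le C(n,A)j$, and then $|Tm-4\pi j|\le C(n,A)j^{3/4}$. The claim follows by contradiction, with any larger constant $C_1$.

\emph{Step 3: integration.} By \eqref{eq:derivative} and \eqref{eq:multiplier},
\[
 \Big|\omega'(m)-\frac{8\pi j}m\Big|\le2C_1j^{3/4}\qquad\text{for almost every $m\in[m_0,m_1]$ with }\omega(m)\le Aj .
\]
Integrating from $m_0$, we get
\[
 |\omega(m)-8\pi j\log m|\le3+2C_1m_1j^{3/4}
\]
as long as $\omega\le Aj$. For large $j$ the right-hand side is less than $j$, so $\omega$ never reaches $Aj$. Hence the estimate holds on all of $[m_0,m_1]$, and it holds for $\omega_j^N$ up to the error $1/N$.

\emph{Step 4: the limit $N\to\infty$.} Clearly $\omega_j(m_1)\le\omega_j^N(m_1)$. Conversely, the orthogonal projection $\pi_N$ onto $\cH_N$ is odd and does not increase $\cD$. Moreover $\Phi(\pi_Nv)\to\Phi(v)$ uniformly on bounded subsets of $\cH$, and $\{\Phi=m_1,\ \cD\le\Lambda\}$ is bounded. So for each $m<m_1$ we have $\omega_j^N(m)\le\omega_j(m_1)+1$ when $N$ is large. Letting $m\to m_1$ completes the proof.
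\end{proof}

\begin{cor}\label{cor:model}
Let $m>1$ and $\delta\in(0,1)$.
\begin{enumerate}
 \item[(i)] For every $n$ and all sufficiently large $\Lambda$,
 \[
  \gamma\big(\{\cD\le\Lambda,\ \max_i\cM_i\ge m\}\big)\le\frac{(1+\delta)\Lambda}{8\pi\log m}.
 \]
 \item[(ii)] There is $K=K(m,\delta)$ such that, for every $n$ and all sufficiently large $\Lambda$,
 \[
  \gamma\big(\{\cD\le\Lambda,\ \min_i\cM_i\ge m,\ \max_i\cM_i(4v)\le K\}\big)\ge\frac{(1-\delta)\Lambda}{8\pi\log m}.
 \]
\end{enumerate}
The threshold for $\Lambda$ may depend on $n$, $m$ and $\delta$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:model}, $\gamma(\{\Phi\ge m,\ \cD\le\Lambda\})\sim\Lambda/(8\pi\log m)$ for every admissible $\Gamma$.

For (i), take $\Gamma(x)=(\frac1n\sum_ix_i^P)^{1/P}\ge n^{-1/P}\max_ix_i$, with $P$ large.

For (ii), apply (i) to $4v$. If $K$ is large, depending only on $m$ and $\delta$, the set $\{\cD\le\Lambda,\ \max_i\cM_i(4v)>K\}$ has index at most $\frac\delta3\Lambda/(8\pi\log m)$ for large $\Lambda$. Choose $m'>m$ with $\log m\ge(1-\frac\delta3)\log m'$, and set
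\[
 \Gamma(x)=(1-\eps)\Big(\frac1n\sum_ix_i^{-P}\Big)^{-1/P}+\frac\eps n\sum_ix_i .
\]
For large $P$ and small $\eps>0$ we have $\Gamma(x)\le\min_ix_i+m'-m$ on $[1,K]^n$. So $\{\Phi\ge m',\ \cD\le\Lambda\}$ is covered by the set just estimated and the set in (ii). The claim follows from the subadditivity of $\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The Weyl law}\label{sec:weyl}

\subsection{Localization}
Let $I=[0,1]^2$. We regard functions supported in the interior of $I$ as functions on $\T$.

\begin{lemma}\label{lem:squares}
Let $\cK\subset L^{4/3}(M)$ be a relatively compact set of probability densities and let $\eps>0$. There are conformal embeddings $\varphi_1,\dots,\varphi_n\colon I\to M$ with disjoint images $R_i$, whose Jacobians $J_i$ satisfy $\max J_i\le2\min J_i$, such that
\begin{equation}\label{eq:squares}
 \Big|\int_Mfh-\sum_i\Big(\int_{R_i}h\Big)\int_If\circ\varphi_i\Big|\le\eps\|f\|_{L^4}\qquad\text{for all }h\in\cK,\ f\in L^4(M).
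\end{equation}
\end{lemma}

\begin{proof}
Using isothermal charts, choose a sequence of systems of disjoint conformal squares such that the diameters and the uncovered area tend to $0$, and the ratios $\max J_i/\min J_i$ tend to $1$. The operators
\[
 h\mapsto\sum_i\Big(\int_{R_i}h\Big)\frac{\mathbf 1_{R_i}}{J_i\circ\varphi_i^{-1}}
\]
are uniformly bounded on $L^{4/3}$, and they converge to the identity on continuous functions. Hence they converge to the identity uniformly on $\cK$. H\"older's inequality gives \eqref{eq:squares}.
\end{proof}

Taking $f=1$ shows that the weights $\int_{R_i}h$ have sum $1+O(\eps)$. We will also use cutoff functions $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$. Since $\cosh^4t\le\cosh4t$, for $v\in H^1(I)$ and $\delta>0$ we have
\begin{equation}\label{eq:cutoff}
\begin{aligned}
 \int_I\big(\cosh v-\cosh(\chi v)\big)&\le|\{\chi\ne1\}|^{3/4}\Big(\int_I\cosh4v\Big)^{1/4},\\
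 \int_I|\nabla(\chi v)|^2&\le(1+\delta)\int_I|\nabla v|^2+C(\chi,\delta)\int_Iv^2 .
\end{aligned}
\end{equation}

\subsection{The upper bound}\label{sec:upper}
Fix $k\ge1$, $m>\mu_k/\rho$ and $\delta\in(0,1)$. Let $K$ be given by Corollary~\ref{cor:model}(ii); it is important that $K$ does not depend on $n$. Let $\cK$ be the set of densities $|\psi|^2$ with
\[
 \psi\in V_k\oplus H^-,\qquad\|\psi\|_{L^2}=1,\qquad\int_M\langle\D\psi,\psi\rangle\ge0 .
\]
Such spinors satisfy $\int_M\langle|\D|\psi,\psi\rangle\le2\mu_k$. They are therefore bounded in $H^{1/2}$, and $\cK$ is relatively compact in $L^{4/3}$.

Apply Lemma~\ref{lem:squares} with a small $\eps$, and choose $\chi$ with $|\{\chi\ne1\}|^{3/4}K^{1/4}\le\eps$. Let $Y_\Lambda\subset\cH$ be the set in Corollary~\ref{cor:model}(ii). For $v\in Y_\Lambda$, define $u=u(v)$ to be $(\chi v_i)\circ\varphi_i^{-1}$ on $R_i$ and zero elsewhere. This map is odd and continuous, and $\int_M\cosh4u\le2K\Vol(M)$. By \eqref{eq:cutoff} and the conformal invariance of the Dirichlet integral,
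\[
 E(u)\le\Lambda':=(1+\delta)\Lambda+C',
\]
where $C'$ does not depend on $\Lambda$. By \eqref{eq:squares} and \eqref{eq:cutoff}, if $\eps$ is small enough,
\begin{equation}\label{eq:large}
 \int_Mh\cosh u\ge m-C(K,m,M)\,\eps>\frac{\mu_k}\rho\qquad\text{for all }h\in\cK .
\end{equation}
In particular $u\not\equiv0$.

We claim that $Q_u\le0$ on $V_k\oplus H^-$. Otherwise some $\psi$ in this space has $\|\psi\|_{L^2}=1$ and $Q_u(\psi)>0$. Then $|\psi|^2\in\cK$, and \eqref{eq:large} gives $Q_u(\psi)\le\mu_k-\rho\int_M\cosh u\,|\psi|^2<0$, a contradiction.

Thus $q(u(v),\phi)\le0$ for all $\phi\in V_k\cap S^+$, and \eqref{eq:retract} provides a $G$-equivariant map
\begin{equation}\label{eq:family}
 Y_\Lambda\times(V_k\cap S^+)\longrightarrow N_\rho^{\Lambda'} .
\end{equation}
The orbit space of the domain is $(Y_\Lambda/\Z_2)\times\mathbb HP^{k-1}$. By the K\"unneth formula, $\alpha^{j-1}\beta^{k-1}$ does not vanish on it if $j\le\gamma(Y_\Lambda)$. Hence $c_{j,k}\le\Lambda'$ whenever $\Lambda$ is large and $j\le(1-\delta)\Lambda/(8\pi\log m)$. All the levels are therefore finite. Letting $\delta\to0$ and $m\to\mu_k/\rho$, we obtain
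\[
 \limsup_{j\to\infty}\frac{c_{j,k}}j\le8\pi\log\frac{\mu_k}\rho .
\]

\subsection{The lower bound}
Let $U_\Lambda$ be the set of functions $u$ with $E(u)\le\Lambda$ for which there is $\phi\in H^+$ satisfying
\begin{equation}\label{eq:witness}
 \|\phi\|_{L^2}=1,\qquad\mu_k\le\int_M\langle\D\phi,\phi\rangle\le\rho\int_M\cosh u\,|\phi|^2 .
\end{equation}

Suppose that $\Lambda>c_{j,k}$. The part of $N_\rho^\Lambda$ where $\phi$ is not orthogonal to $V_{k-1}$ maps to the unit sphere of $V_{k-1}$, so $\beta^{k-1}$ vanishes on it. By \eqref{eq:cup}, $\alpha^{j-1}$ does not vanish on the remaining part. There $Q_u(\phi)\le q(u,\phi)=0$, so $(u,\phi)\mapsto u$ maps that part into $U_\Lambda$. We conclude that
\begin{equation}\label{eq:U}
 \gamma(U_\Lambda)\ge j\qquad\text{whenever }\Lambda>c_{j,k}.
\end{equation}
To estimate $\gamma(U_\Lambda)$, fix $1<m<\mu_k/\rho$ and $\delta\in(0,1)$.

\emph{Step 1: concentrated functions have small index.} Fix a cutoff $\chi_0$ and finitely many conformal embeddings $\tilde\varphi_i\colon I\to M$ such that the sets $\tilde\varphi_i(\{\chi_0=1\})$ cover $M$. The odd map $u\mapsto(4\chi_0\,u\circ\tilde\varphi_i)_i$ sends
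\[
 U_\Lambda''=\Big\{u\in U_\Lambda\;\Big|\;\int_M\cosh4u>K\Big\}
\]
into $\{\cD\le C\Lambda,\ \max_i\cM_i\ge cK\}$, where $C,c>0$ depend only on $M$ and $\rho$. By Corollary~\ref{cor:model}(i), we can fix $K$ so that $\gamma(U''_\Lambda)\le\delta\Lambda$ for all large $\Lambda$.

\emph{Step 2: the remaining functions.} Let $u\in U_\Lambda'=U_\Lambda\setminus U_\Lambda''$ and let $\phi$ be as in \eqref{eq:witness}. By H\"older's inequality and interpolation,
\[
 \|\phi\|_{H^{1/2}}^2\le C\|\cosh u\|_{L^4}\|\phi\|_{L^{8/3}}^2\le CK^{1/4}\|\phi\|_{L^2}\|\phi\|_{L^4}\le CK^{1/4}\|\phi\|_{H^{1/2}} .
\]
So the densities $|\phi|^2$ lie in a relatively compact set $\cK\subset L^{4/3}$ which does not depend on $\Lambda$. Apply Lemma~\ref{lem:squares} to $\cK$ with a small $\eps$. By \eqref{eq:squares} and \eqref{eq:witness},
\[
 \max_i\int_I\cosh(u\circ\varphi_i)\ge\frac12\Big(m+\frac{\mu_k}\rho\Big)\qquad\text{for all }u\in U_\Lambda' .
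\]
Once the squares are fixed, the integrals $\int_I\cosh(4u\circ\varphi_i)$ are bounded on $U'_\Lambda$, uniformly in $\Lambda$. By \eqref{eq:cutoff} we can then choose $\chi$ such that the odd map $u\mapsto(\chi\,u\circ\varphi_i)_i$ sends $U_\Lambda'$ into
\[
 \{\cD\le(1+\delta)\Lambda+C',\ \max_i\cM_i\ge m\},
\]
with $C'$ independent of $\Lambda$. Corollary~\ref{cor:model}(i) and Step 1 give
\[
 \limsup_{\Lambda\to\infty}\frac{\gamma(U_\Lambda)}\Lambda\le\delta+\frac{(1+\delta)^2}{8\pi\log m}.
\]
Let $\delta\to0$ and $m\to\mu_k/\rho$. By \eqref{eq:U},
\[
 \liminf_{j\to\infty}\frac{c_{j,k}}j\ge8\pi\log\frac{\mu_k}\rho .
\]
Together with Section~\ref{sec:upper}, Corollary~\ref{cor:critical} and Proposition~\ref{prop:PS}, this proves Theorem~\ref{thm:main}.\qed

\section{Multiplicity results}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If two of the levels $c_{j,1}$ coincide, then $\mathcal N(\Lambda)=\infty$ for large $\Lambda$, by Corollary~\ref{cor:critical}. Otherwise $\mathcal N(c_{j,1})\ge j$, and the estimate follows from Theorem~\ref{thm:main}.

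The same argument applies if finitely many levels are discarded. So, for the last statement, it suffices to show that solutions with constant $u\ne0$ have bounded action when $g$ is not flat. For such a solution put $H=\rho\cosh u$. Then
\[
 \D\psi=H\psi,\qquad|\psi|^2=H,\qquad J_\rho(u,\psi)=4(H^2-\rho^2)\Vol(M).
\]
As observed in \cite{JMW2}, by \cite[Theorem 13]{Fr} the universal cover of $M$ is then isometrically immersed in $\R^3$ with constant mean curvature $H$. Let $K_g$ be the Gauss curvature. If $H^2>\max K_g$, the immersion has no umbilics, and the Gauss--Codazzi equations give $\Delta\log(1-K_g/H^2)=4K_g$. If this holds along a sequence $H\to\infty$, then $K_g\equiv0$.
\end{proof}

The classes $\beta^{k-1}$ give many more solutions in the non-degenerate case.

\begin{prop}\label{prop:morse}
If $E$ induces a Morse function on $N_\rho/G$, then $\mathcal N(\Lambda)/\Lambda\to\infty$ as $\Lambda\to\infty$.
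\end{prop}

\begin{proof}
By \eqref{eq:family} and the K\"unneth formula, the classes $\alpha^a\beta^b$ with $0\le a<\gamma(Y_\Lambda)$ and $0\le b<k$ are linearly independent on $N_\rho^{\Lambda'}/G$. The Morse inequalities then give
\[
 \liminf_{\Lambda\to\infty}\frac{\mathcal N(\Lambda)}\Lambda\ge\frac k{8\pi\log(\mu_k/\rho)}\qquad\text{for every }k .
\]
The right-hand side is unbounded, because $\mu_k=O(\sqrt k)$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} concerns the levels, and does not describe the solutions which attain them. The proof suggests that, as $j\to\infty$, their normalized spinors approach the $\mu_k$-eigenspace while $\cosh u$ converges weakly to $\mu_k/\rho$. We have not proved this. Our estimates are also not uniform in $k$, and the regime $k\to\infty$ with $j$ fixed remains open.
\end{rmk}

\end{document}
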